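# Every Kähler surface is locally induced by every spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aazami and Maschler construct Kähler metrics from Lorentzian four-manifolds that carry an "admissible" pair of vector fields. We show that a generic Lorentzian metric has no admissible pair that yields a Kähler metric, even locally. We then remove the hypothesis. Near any point of any smooth Lorentzian four-manifold there are two vector fields for which their formula gives a Kähler metric, and this metric can be prescribed arbitrarily up to local holomorphic isometry. The analogous statement is false in every higher even dimension. We also determine which Kähler surfaces arise globally from some Lorentzian metric.

## 1. Introduction

All objects are smooth, and Lorentzian means signature $(-+++)$.

Let $(M,g)$ be an oriented semi-Riemannian four-manifold. Let $k,t$ be pointwise independent vector fields, put $\mathcal V=\operatorname{span}(k,t)$, and assume that $\mathcal H=\mathcal V^\perp$ is spacelike. Following [AM1], let $J_{g,k,t}$ be the almost complex structure that sends $k$ to $t$ and is the positive quarter turn on $\mathcal H$.

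**Definition.** We call $(k,t)$ a *Kähler pair* if $J=J_{g,k,t}$ is integrable and $dk^\flat(\cdot,J\cdot)$ is a Kähler metric. The pair then *induces* the Kähler structure $(J,dk^\flat)$.

### Known results

Aazami and Maschler call $(g,k,t)$ *admissible* if:

* $[k,\mathcal H]\subset\mathcal H$ and $[t,\mathcal H]\subset\mathcal H$;
* the shear operators satisfy $J\nabla^ok=\nabla^ot$;
* $t=\ell\nabla\tau$ for some functions $\ell,\tau$;
* $g(k,k)$ and $g(k,t)$ are constant along $\mathcal H$.

Their main theorem [AM1, Theorem 3] says that $d(f(\tau)k^\flat)$ is then a Kähler form on the region where two explicit positivity conditions hold. In our language, $(f(\tau)k,f(\tau)t)$ is a Kähler pair on this *Kähler region*. They also give a variant for certain metrics of Petrov type D [AM1, Proposition 10.1].

Their starting point is Yau's question whether one can go from complete Kähler manifolds back to physically interesting spacetimes. In that direction they show that Kähler metrics of a special type (irreducible SKR metrics) are induced on suitable open sets by specially constructed Lorentzian metrics [AM1, Theorem 4].

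The sequel [AM2] obtains families of Kähler–Einstein, central and scalar-flat metrics. Maschler and Ream [MR] use a related frame ansatz for Bianchi type A metrics. To my knowledge, all previous existence results for this construction concern special classes of metrics on both sides.

### New results

The main theorem makes no assumption on either metric.

**Theorem 1.** *Let $(M,g)$ be any oriented Lorentzian four-manifold and $(S,J,\omega)$ any Kähler surface. Let $p\in M$ and $o\in S$. Then there is a Kähler pair $(k,t)$ near $p$, and a diffeomorphism $\Psi$ from a neighbourhood of $o$ onto a neighbourhood of $p$, such that*
$$\Psi(o)=p,\qquad \Psi^*J_{g,k,t}=J,\qquad \Psi^*dk^\flat=\omega .$$
*The same holds if $g$ is Riemannian or has signature $(2,2)$.*

Thus every spacetime locally yields Kähler metrics. In the direction of Yau's question, every Kähler surface is locally induced by Minkowski space, by Schwarzschild, by Kerr, or by any other spacetime one chooses.

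Theorem 1 cannot be reached through admissible metrics, and it is special to dimension four. In dimension $2n$, define Kähler pairs in the same way, allowing any $g$-orthogonal complex structure on $\mathcal H$.

**Theorem 2.** *A residual set of Lorentzian metrics, in the Whitney $C^\infty$ topology, has the following property.*

*(a) In dimension four, no open subset carries an admissible structure with nonempty Kähler region.*

*(b) In dimension $2n\ge6$, no nonempty open subset carries a Kähler pair.*

If the Lorentzian metric is not prescribed, the inverse problem has a global answer. Write $d^c\rho=-d\rho\circ J$.

**Theorem 3.** *Let $(S,J,\omega)$ be a Kähler surface.*

*(a) The structure $(J,\omega)$ is induced on all of $S$ by a Kähler pair of some Lorentzian metric if and only if $\omega$ is exact. One can then take $k$ null, with $\nabla_kk=k$.*

*(b) If $\omega=dd^c\rho$ for a function $\rho$ without critical points, then $(J,\omega)$ is induced on all of $S$ by an admissible Lorentzian metric. The converse holds when $H^1(S;\mathbb R)=0$.*

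Part (a) covers, for example, every complete Kähler metric on $\mathbb C^2$ or on the ball. Theorem 1 is local, and Theorem 3 does not control the curvature of $g$. I do not claim a global result with both metrics prescribed.

### Method

We reduce Theorem 1 to four real first-order equations in five unknown functions. For analytic metrics these can be solved by the Cauchy–Kovalevskaya theorem, in the spirit of the flat deformation theorem of Llosa and Soler [LS].

The smooth case is harder because the system is not elliptic. Using a device of Nash [N], we reduce its linearization to one complex second-order equation. We prove a subelliptic estimate for the adjoint of this equation when the shear is large compared with the twist. We then construct a model solution with large shear and apply the Nash–Moser theorem.

We use Hamilton's terminology [H] and two of his results.

* **(H1)** [H, Theorem II.3.1.1] If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then the family of inverses is smooth tame.
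* **(H2)** [H, Theorem III.1.1.3] Let $P$ be a smooth tame map between tame Fréchet spaces, defined near $f_0$. If $DP$ has a smooth tame family of right inverses near $f_0$, then $P$ has a smooth tame local right inverse taking $P(f_0)$ to $f_0$.

Spaces of smooth functions on a closed ball or a torus are tame, and nonlinear differential operators are smooth tame [H, Part II].

## 2. The equations

Metrics are extended complex bilinearly.

**Lemma 4.** *Let $\eta$ be a nowhere vanishing real $1$-form on a complex surface $(S,J)$ such that $d\eta$ is a Kähler form. Let $Z,W$ be a local basis of $T^{1,0}S$ with $\eta(Z)=0$. Let $G$ be a semi-Riemannian metric, and let $k$ be the $G$-dual of $\eta$. If*
$$G(Z,Z)=G(Z,W)=0,\qquad G(Z,\bar Z)>0, \tag{1}$$
*then $(k,Jk)$ is a Kähler pair for $G$ and the complex orientation, and it induces $(J,d\eta)$.*

*Proof.* The plane field $\mathcal H=\operatorname{span}(\operatorname{Re}Z,\operatorname{Im}Z)$ is $J$-invariant. By (1), $G|_{\mathcal H}$ is positive definite and Hermitian.

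Also by (1), $G(Z,\cdot)$ is a form of type $(0,1)$. Its real kernel $\mathcal H^\perp$ is therefore $J$-invariant. This kernel contains $k$, because $\eta(Z)=0$. Hence $\mathcal H^\perp=\operatorname{span}(k,Jk)$ and $J=J_{G,k,Jk}$. Finally, $dk^\flat=d\eta$. ∎

We will solve (1) with $G$ the pullback of $g$ by an unknown map, and with $\eta$ an unknown primitive of $\omega$.

## 3. A linear solvability theorem

A *frame* is a pair of complex vector fields $Z,W$ on a four-manifold such that $Z,\bar Z,W,\bar W$ are pointwise independent. Write $Z=X_1+iX_2$ with $X_1,X_2$ real.

An operator on complex functions is *horizontal* if it has the form
$$Du=D_0u+D_1X_1u+D_2X_2u,$$
where the $D_j$ are smooth fields of real-linear maps $\mathbb C\to\mathbb C$. We study the operators
$$R(a,\psi)=Wa+\kappa Z^2a+Da+Z\psi+\beta\psi . \tag{2}$$
Here $a$ is a complex function, $\psi$ is a **real** function, $D$ is horizontal, and $\kappa,\beta$ are complex functions. We call $(Z,W,\kappa,D,\beta)$ the *data* of $R$.

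**Proposition 5.** *For each frame $Z^\circ,W^\circ$ near $0\in\mathbb R^4$ there is $\kappa_0>0$ with the following property. Let $R^\circ$ be an operator (2) with this frame and with $0<|\kappa^\circ(0)|<\kappa_0$. Let $B$ be a sufficiently small closed ball about $0$. Then the operators (2) whose data are close in $C^\infty(B)$ to those of $R^\circ$ have a smooth tame family of right inverses*
$$C^\infty(B,\mathbb C)\to C^\infty(B,\mathbb C\times\mathbb R).$$

*Proof.* We first work on the torus $\mathbb T=\mathbb R^4/\mathbb Z^4$. We use the inner product $(u,v)=\operatorname{Re}\int u\bar v$, its norm $\|\cdot\|$, and the Sobolev norms $\|\cdot\|_m$. Implicit constants are uniform for data in a small $C^\infty$-neighbourhood of given data. They may depend on $m$, but the neighbourhood does not.

Integration by parts gives
$$\operatorname{Re}\int R(a,\psi)\,u=\operatorname{Re}\int a\,Au-\int\psi\,\Gamma u, \tag{3}$$
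where
$$A=\kappa Z^2-W+D',\qquad \Gamma u=\operatorname{Re}(Zu+\beta'u),$$
with $D'$ horizontal and $\beta'$ a function. Put
$$e=\|Au\|+\|Z\Gamma u\|,\qquad y=\|Zu\|+\|\bar Zu\|+\|u\|.$$

**Step 1: the basic estimate.** We claim that for each frame on $\mathbb T$ there is $\kappa_0>0$ such that, if $0<|\kappa|<\kappa_0$ everywhere, then
$$\|u\|_1\lesssim e+\|u\|,\qquad y^2\lesssim\|u\|\,(e+\|u\|). \tag{4}$$

Integration by parts gives $\|\bar Wu\|^2=\|Wu\|^2+O(\|u\|\|u\|_1)$. Hence there is a constant $C_0$, depending only on the frame and valid for nearby frames, such that
$$\|u\|_1^2\le C_0(\|Wu\|^2+y^2),\qquad \|Wu\|\,\|[\bar Z,Z]u\|\le C_0\|u\|_1^2. \tag{5}$$
Set $\kappa_0=C_0^{-2}$, and let
$$f_1=\kappa Z^2u-Wu,\qquad f_2=2Z\operatorname{Re}(Zu)=Z^2u+Z\bar Z\bar u .$$
Then $\|f_1\|+\|f_2\|\lesssim e+y$, and
$$\overline{Wu}=-\bar\kappa\,\bar ZZu+\bar\kappa\bar f_2-\bar f_1 .$$
Put $W'=\bar\kappa W$ and
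$$I=\int W'u\cdot\bar ZZu,\qquad I'=\int W'u\cdot Z\bar Zu .$$
Multiplying the formula for $\overline{Wu}$ by $Wu$ and integrating, we get
$$\|Wu\|^2=-I+O\big((e+y)\|u\|_1\big). \tag{6}$$

The integrals $I$ and $I'$ do not involve $\bar u$, and this produces a cancellation. Integrate the outer factor $\bar Z$ or $Z$ by parts and commute it with $W'$. This gives
$$I+I'=-\int W'(Zu\cdot\bar Zu)+O(y\|u\|_1)=O(y\|u\|_1).$$
By (5), $|I-I'|\le C_0\kappa_0\|u\|_1^2$. So (5) and (6) give
$$\|u\|_1^2\le\tfrac12\|u\|_1^2+O\big((e+y)\|u\|_1\big),$$
that is, $\|u\|_1\lesssim e+y$.

Since $\kappa$ has no zeros, the definitions of $f_1$ and $f_2$ now give $\|Z^2u\|+\|\bar ZZu\|\lesssim e+y$. Commuting $Z$ and $\bar Z$, we also get $\|Z\bar Zu\|\lesssim e+y$. One more integration by parts yields
$$y^2\lesssim\|u\|\big(\|\bar ZZu\|+\|Z\bar Zu\|+y\big)\lesssim\|u\|(e+y).$$
Hence $y\lesssim e+\|u\|$, and (4) follows.

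**Step 2: localization.** Extend the germ of $Z^\circ,W^\circ$ to a frame on $\mathbb T$, by interpolating near $0$ to the constant fields $Z^\circ(0),W^\circ(0)$. This extension fixes $\kappa_0$. Given $R^\circ$, extend its remaining data in the same way, so that $0<|\kappa^\circ|<\kappa_0$ on $\mathbb T$.

Let $B=B_r$, and choose a smooth real function $\chi$ equal to $0$ on $B_r$ and to $1$ outside $B_{2r}$. By Hölder's inequality and the embedding $H^1\subset L^4$,
$$\|u\|\le\|\chi u\|+Cr\|u\|_1 .$$
Define
$$Lu=(Au,\ Z\Gamma u,\ \chi u).$$
If $r$ is small, (4) gives
$$\|u\|_1\lesssim\|Lu\|,\qquad \|X_1u\|^2+\|X_2u\|^2\lesssim\|u\|\,\|Lu\|, \tag{7}$$
uniformly for data on $\mathbb T$ near the extended data.

Fix a linear extension operator $C^\infty(B)\to C^\infty(\mathbb T)$ that is bounded in every $C^m$ norm [Se]. Given data on $B$ near those of $R^\circ$, extend their difference from the data of $R^\circ$ by this operator. This gives data on $\mathbb T$ for which (7) holds.

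**Step 3: tame estimates.** Let $|L|_j$ be the $C^j$ norm of the coefficients of $L$ in the standard coordinates. We claim that if $u$ is smooth and $L^*Lu=q$, then
$$\|u\|_{m+1}\lesssim\|q\|_m+|L|_{m+2}\|q\|\qquad(m\ge0). \tag{8}$$

Put $F=Lu$. Since $\|F\|^2=(q,u)$, (7) gives $\|u\|_1\lesssim\|F\|\lesssim\|q\|$. This is the case $m=0$.

For $m\ge1$ put
$$E=\sum_{|\alpha|\le m}\|L\partial^\alpha u\|,\qquad Y=\|u\|_m+\sum_{j=1}^2\sum_{|\alpha|\le m}\|X_j\partial^\alpha u\|,\qquad K=(1+|L|_{m+2})\|q\|.$$
Applying (7) to each $\partial^\alpha u$ gives $Y\lesssim\|u\|_{m+1}\lesssim E$ and $Y^2\lesssim\|u\|_mE$. Interpolating $\|u\|_m$ between $\|u\|$ and $\|u\|_{m+1}$, we obtain for each $\delta>0$
$$Y\le\delta E+C_\delta K. \tag{9}$$

Let $L_\gamma$ be the operator obtained by applying $\partial^\gamma$ to the coefficients of $L$. The Leibniz rule gives two expansions:
$$[L,\partial^\alpha]=-\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma L_\gamma\partial^{\alpha-\gamma}=\sum_{0\ne\gamma\le\alpha}(-1)^{|\gamma|}\binom\alpha\gamma\partial^{\alpha-\gamma}L_\gamma . \tag{10}$$
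The operator $L$ has the form $\sum_{i,j=1}^2c_{ij}X_iX_j$ plus a first-order operator, with real matrix coefficients. Therefore, when $|\gamma|=1$,
$$L_\gamma=[\partial^\gamma,L]=Q_1X_1+Q_2X_2+Q_0, \tag{11}$$
where the $Q_j$ are first-order operators whose coefficients are uniformly bounded in $C^1$.

When $|\gamma|\ge2$ we use the standard interpolation inequality
$$|L|_j\|w\|_{m+2-j}\lesssim|L|_2\|w\|_m+|L|_{m+2}\|w\|,\qquad 2\le j\le m+2 . \tag{12}$$

Let $|\alpha|\le m$. The first expansion in (10), together with (11) and (12), gives
$$\|[L,\partial^\alpha]u\|\lesssim Y+K,\qquad\text{and hence}\qquad\|F\|_m\lesssim E+K. \tag{13}$$

Next put $w=\partial^\alpha u$. By the second expansion in (10), $(F,[L,\partial^\alpha]w)$ is a linear combination of the terms $(\partial^{\alpha-\gamma}F,L_\gamma w)$. There are two cases.

* If $|\gamma|=1$, move the operators $Q_j$ of (11) to the left factor. The term is $O(\|F\|_mY)$.
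* If $|\gamma|\ge2$, move all of $L_\gamma$ to the left factor and use (12). The term is $O((\|F\|_m+K)\|u\|_m)$.

Thus
$$|(F,[L,\partial^\alpha]w)|\lesssim(E+K)Y. \tag{14}$$

Now use the identity
$$\|Lw\|^2=(\partial^\alpha q,w)+([L,\partial^\alpha]u,Lw)-(-1)^{|\alpha|}(F,[L,\partial^\alpha]w).$$
Summing over $\alpha$ and using (13), (14) and $Y\lesssim E$, we get
$$E^2\lesssim E\,(\|q\|_m+Y+K).$$
By (9), $E\lesssim\|q\|_m+K$. This proves (8).

**Step 4: inversion of $L^*L$.** We use elliptic regularization, as in Kohn and Nirenberg [KN]. For $0<\delta\le1$ the operator $L^*L+\delta^2\Delta^2$ is elliptic, formally self-adjoint and injective. It is therefore invertible on $C^\infty(\mathbb T,\mathbb C)$.

The operator $(L,\delta\Delta)$ satisfies (7) and (11) uniformly in $\delta$, since $\Delta$ has constant coefficients. So the solutions of $(L^*L+\delta^2\Delta^2)u_\delta=q$ satisfy (8) uniformly in $\delta$. As $\delta\to0$, a subsequence converges in $C^\infty$ to a solution of $L^*Lu=q$. This solution is unique by (7).

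By (8) the family $(L^*L)^{-1}$ satisfies tame estimates. It is continuous in the data, by (8) and the identity
$$T_1^{-1}-T_2^{-1}=T_1^{-1}(T_2-T_1)T_2^{-1}.$$
By (H1) it is smooth tame.

**Step 5: the right inverse.** Given $q\in C^\infty(B,\mathbb C)$, extend it to $\mathbb T$ by the fixed extension operator, and solve $L^*Lu=\bar q$. Put
$$a=\overline{Au},\qquad\psi=-\operatorname{Re}(Z^*Z\Gamma u).$$
If $w$ is supported in the interior of $B$, then $\chi w=0$, and (3) gives
$$\operatorname{Re}\int R(a,\psi)\,w=(Au,Aw)+(Z\Gamma u,Z\Gamma w)=(Lu,Lw)=\operatorname{Re}\int qw .$$
Hence $R(a,\psi)=q$ on $B$. The map from the data and $q$ to $(a,\psi)|_B$ is linear in $q$ and is a composition of smooth tame maps. ∎

## 4. Proof of Theorem 1

### 4.1 Rescaling

Take holomorphic coordinates $z=(z_1,z_2)$ on $S$ centred at $o$, and write $\partial_j=\partial/\partial z_j$. Take oriented coordinates $x$ on $M$ centred at $p$.

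For small $(\varepsilon,\xi)\in\mathbb R\times\mathbb R^4$, let $g_{\varepsilon,\xi}$ be the metric with coefficients $g_{ij}(\xi+\varepsilon x)$. Let $\omega_\varepsilon$ be the closed form with coefficients $\omega_{ij}(\varepsilon z)$. Put
$$\eta_\varepsilon=dz_2+d\bar z_2+\sigma_\varepsilon,$$
where $\sigma_\varepsilon$ is the radial primitive of $\omega_\varepsilon$ given by the Poincaré lemma. Thus $\sigma_\varepsilon(0)=0$.

These objects are smooth in all variables, including at $\varepsilon=0$. The metric $g_{0,0}$ has constant coefficients, and $\eta_0$ has affine coefficients.

The unknowns are a local diffeomorphism $\Phi$ from $\mathbb C^2$ to $\mathbb R^4$ and a small real function $\varphi$. Set
$$\eta=\eta_\varepsilon+d\varphi,\qquad W=\frac{\partial_2}{\eta(\partial_2)},\qquad Z=\partial_1-\eta(\partial_1)W,\qquad G=\Phi^*g_{\varepsilon,\xi}.$$
Then $Z,W$ is a basis of $T^{1,0}$, and $\eta(Z)=0$. We want a zero of
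$$P(\varepsilon,\xi,\Phi,\varphi)=\big(\tfrac12G(Z,Z),\ G(Z,W)\big).$$

Let $Z^\circ,W^\circ$ be the fields corresponding to $\varepsilon=0$ and $\varphi=0$. They equal $\partial_1,\partial_2$ at the origin. Let $\kappa_0$ be their constant from Proposition 5. It does not depend on $\Phi$.

### 4.2 A model solution with large shear

In this subsection $Z=Z^\circ$ and $W=W^\circ$. Let $s=0$, $2$ or $-2$, according as $g$ is Lorentzian, Riemannian or of signature $(2,2)$. Choose $N>0$ with
$$|1-s|/N<\kappa_0 .$$
Put $W_N=W+N\bar z_1Z$. Define a real analytic metric $G_N$ near $0$ by
$$G_N(Z,\bar Z)=G_N(W_N,W_N)=1,\qquad G_N(W_N,\bar W_N)=s,$$
$$G_N(Z,Z)=G_N(Z,W_N)=G_N(Z,\bar W_N)=0,$$
and the conjugate relations. It has the same signature as $g$, and it satisfies (1).

If $U$ is one of $Z,W_N,\bar W_N$, then $G_N(Z,U)$ and $G_N(Z,Z)$ vanish identically. Hence
$$G_N(\nabla_ZZ,U)=-G_N(Z,\nabla_ZU)=-G_N(Z,[Z,U]).$$
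The field $[Z,W_N]$ has type $(1,0)$. The field $[Z,\bar W]$ is a combination of $\partial_2$ and $\bar\partial_2$, and $[Z,\bar W_N]=[Z,\bar W]+N\bar Z$ at the origin. So at the origin
$$G_N(\nabla_ZZ,W)=0,\qquad G_N(\nabla_ZZ,\bar W)=-N. \tag{15}$$

Normal coordinates for $G_N$ provide an analytic orientation-preserving local diffeomorphism $\Phi_1$ with
$$\Phi_1(0)=0,\qquad \Phi_1^*g_{0,0}=G_N+O(|z|^2).$$
Thus $P(0,0,\Phi_1,0)=O(|z|^2)$.

Consider the analytic first-order system $P(0,0,\Phi,0)=0$, and let $\zeta=\operatorname{Re}z_1$. At the $1$-jet of $\Phi_1$ at $0$, vary $\partial\Phi/\partial\zeta$ in the direction $d\Phi_1(v)$. The derivative of $P$ is
$$v\mapsto\tfrac12\big(G_N(v,Z),\,G_N(v,W)\big).$$
This is an isomorphism $\mathbb R^4\to\mathbb C^2$. So near this jet the system is equivalent to one of the form
$$\partial_\zeta\Phi=\mathcal F(z,\partial'\Phi),$$
where $\mathcal F$ is analytic and $\partial'$ denotes the other three real derivatives.

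The Cauchy–Kovalevskaya theorem gives a solution $\Phi_0$ equal to $\Phi_1$ on $\{\zeta=0\}$. Since $\Phi_1$ solves the same system up to $O(|z|^2)$, the two maps have the same $2$-jet at $0$. We conclude that
$$P(0,0,\Phi_0,0)=0,\qquad\Phi_0^*g_{0,0}=G_N+O(|z|^2). \tag{16}$$
In particular, (15) also holds for $\Phi_0^*g_{0,0}$.

### 4.3 The linearization

Let $(\varepsilon,\xi,\Phi,\varphi)$ be near $(0,0,\Phi_0,0)$. It need not be a solution. Vary $\Phi$ by $d\Phi(v)$ and $\varphi$ by $\psi$, where $v$ is a real vector field and $\psi$ is a real function. Then
$$\dot G=\mathcal L_vG,\qquad\dot Z=-(Z\psi)W,\qquad\dot W=-(W\psi)W .$$
With $\nabla$ the Levi-Civita connection of $G$, it follows that
$$\dot P_1=G(\nabla_Zv,Z)-(Z\psi)\,G(W,Z),$$
$$\dot P_2=G(\nabla_Zv,W)+G(\nabla_Wv,Z)-(Z\psi)\,G(W,W)-(W\psi)\,G(W,Z).$$
Following Nash, we move the derivatives off $v$. Define
$$a=G(v-\psi W,Z),\qquad b=G(v-\psi W,W),\qquad c=G(v,\nabla_ZZ)-\psi\,Z\big(G(W,Z)\big).$$
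Then
$$\dot P_1=Za-c,\qquad\dot P_2=Zb+Wa+\Theta(v,\psi), \tag{17}$$
where $\Theta$ is real-linear and of order zero.

Evaluate $a,b,c$ for the model solution at the origin. There $a=0$ means that $v=\lambda W+\bar\lambda\bar W$ for some $\lambda\in\mathbb C$. In that case (15) and (16) give
$$c=-N\bar\lambda,\qquad b=\lambda+s\bar\lambda-\psi=-\frac{sc+\bar c}{N}-\psi. \tag{18}$$
So the pointwise map $(v,\psi)\mapsto(a,c,\psi)$ is a real-linear isomorphism $\mathbb R^5\to\mathbb C^2\times\mathbb R$. This remains true on a small ball, for all $(\varepsilon,\xi,\Phi,\varphi)$ near the model.

We may therefore take $(a,c,\psi)$ as the unknowns and write
$$b=\mu c+\nu\bar c+h\psi+\Lambda a,$$
where $\mu,\nu,h$ are complex functions and $\Lambda$ is real-linear of order zero. By (18), for the model at the origin,
$$\mu=-s/N,\qquad\nu=-1/N,\qquad h=-1.$$
After shrinking, $h$ has no zeros.

We remove the term $\nu\bar c$ by a further invertible change of unknowns. Put
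$$a'=a/h,\qquad\psi'=\psi+2\operatorname{Re}(\nu\bar c/h),\qquad\kappa=\mu-\bar\nu h/\bar h .$$
Then $\psi'$ is real, and $b=\kappa c+h\psi'+\Lambda a$.

We can now solve $(\dot P_1,\dot P_2)=(q_1,q_2)$. The first equation says $c=Z(ha')-q_1$. Substituting this into (17) and dividing by $h$ turns the second equation into
$$Wa'+\kappa Z^2a'+Da'+Z\psi'+\beta\psi'=h^{-1}q_2+Tq_1. \tag{19}$$
Here $D$ is horizontal, $\beta$ is a function, and $T$ is a real-linear first-order operator. All coefficients are smooth functions of $z,\varepsilon,\xi$ and of a finite jet of $(\Phi,\varphi)$.

The left side of (19) has the form (2). For the model, its frame is $Z^\circ,W^\circ$ and
$$\kappa(0)=(1-s)/N .$$
Thus $0<|\kappa(0)|<\kappa_0$, and Proposition 5 applies. On a sufficiently small closed ball $B$, the derivative of $P$ in $(\Phi,\varphi)$ therefore has a smooth tame family of right inverses near the model.

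### 4.4 Conclusion

Consider the smooth tame map
$$(\varepsilon,\xi,\Phi,\varphi)\mapsto\big(\varepsilon,\xi,P(\varepsilon,\xi,\Phi,\varphi)\big)$$
from a neighbourhood of the model in $\mathbb R^5\times C^\infty(B,\mathbb R^5)$ to $\mathbb R^5\times C^\infty(B,\mathbb C^2)$. Its derivative is block triangular, so by §4.3 it has a smooth tame family of right inverses.

By (H2), for small $(\varepsilon,\xi)$ there is a smooth family $(\Phi_{\varepsilon,\xi},\varphi_{\varepsilon,\xi})$ of solutions of $P=0$ on $B$, equal to $(\Phi_0,0)$ at $(0,0)$. The open condition $G(Z,\bar Z)>0$ persists near the origin.

The ordinary implicit function theorem gives $\xi=\xi(\varepsilon)$ with $\xi(0)=0$ and
$$\xi+\varepsilon\,\Phi_{\varepsilon,\xi}(0)=0 .$$
Fix a small $\varepsilon>0$ and put
$$\Psi(z)=\xi+\varepsilon\,\Phi_{\varepsilon,\xi}(z/\varepsilon).$$
This is an orientation-preserving diffeomorphism near $0$, and $\Psi(0)=0$.

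Let $\hat\eta$ be $\varepsilon^2$ times the push-forward of $\eta_\varepsilon+d\varphi_{\varepsilon,\xi}$ under $z\mapsto\varepsilon z$. Then $d\hat\eta=\omega$. Likewise, $\Psi^*g$ is $\varepsilon^2$ times the push-forward of $\Phi_{\varepsilon,\xi}^*g_{\varepsilon,\xi}$.

So $\hat\eta$ and $\Psi^*g$ satisfy the hypotheses of Lemma 4. The resulting Kähler pair, pushed forward by $\Psi$, proves Theorem 1. ∎

**Remark.** If $(k,t)$ is a Kähler pair for $g$, then $(e^{-2u}k,e^{-2u}t)$ is a Kähler pair for $e^{2u}g$, and it induces the same structure. This makes Theorem 1 global on some spacetimes.

A Robertson–Walker spacetime with slices $\mathbb H^3$ embeds conformally in $\mathbb R\times\mathbb H^3$, which is conformal to the interior of a future light cone in Minkowski space. A translation to the future followed by an inversion maps this cone to a bounded set. After a dilation it fits in any open subset of Minkowski space. Hence every such spacetime carries a globally defined Kähler pair that induces an open subset of any prescribed Kähler surface.

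## 5. Proof of Theorem 3

Let $g_K=\omega(\cdot,J\cdot)$, with norm $|\cdot|$.

**(a)** Exactness is clearly necessary. Conversely, every exact symplectic form has a nowhere vanishing primitive $\eta$, by a theorem of Stratmann [St, Theorem 1]; see also [KT, Theorem 3.5].

Define $k$ by $\omega(k,\cdot)=\eta$, and put $t=Jk$. Let $\mathcal H$ be the $g_K$-orthogonal complement of $\mathcal V=\operatorname{span}(k,t)$. Define a Lorentzian metric by
$$g|_{\mathcal H}=g_K|_{\mathcal H},\qquad g(\mathcal V,\mathcal H)=0,\qquad g(k,k)=g(t,t)=0,\qquad g(k,t)=|k|^2 .$$
Then $k^\flat=\eta$ and $J_{g,k,t}=J$. Since $k$ is null,
$$(\nabla_kk)^\flat=dk^\flat(k,\cdot)=k^\flat .$$

**(b)** Suppose that $\omega=dd^c\rho$ and that $d\rho$ has no zeros. Put
$$t=-\frac{\operatorname{grad}_{g_K}\rho}{|d\rho|^2},\qquad k=-Jt,\qquad\mathcal H=\ker d\rho\cap\ker d^c\rho .$$
Then
$$d\rho(k)=0,\qquad d\rho(t)=-1,\qquad d^c\rho(k)=1,\qquad d^c\rho(t)=0.$$
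Let
$$g=-d\rho^2+(d^c\rho)^2+g_K|_{\mathcal H},$$
where the last term is extended by zero on $\mathcal V$. Then $t=\nabla\rho$, $k^\flat=d^c\rho$ and $J_{g,k,t}=J$. Also $g(k,k)=1$ and $g(k,t)=0$.

Let $U$ be $k$ or $t$, and let $X$ be a section of $\mathcal H$. Then $d\rho([U,X])=0$ and $d^c\rho([U,X])=-\omega(U,X)=0$. So the bracket conditions hold. Given these, the shear condition follows from the integrability of $J$ [AM1, Proposition 3.4]. Thus $g$ is admissible, and it induces $\omega$ with $f=1$.

For the converse we use the following lemma.

**Lemma 6.** *On the Kähler region of an admissible structure:*

1. *$\mathcal H=\ker d\tau\cap\ker d^c\tau$;*
2. *$dd^c\tau$ is nondegenerate on $\mathcal H$, and $\mathcal V$ is the $dd^c\tau$-orthogonal complement of $\mathcal H$;*
3. *$\omega=d(a\,d^c\tau)$, where $a$ is a nowhere vanishing function and $a\,d\tau$ is closed.*

*Proof.* Since $t=\ell\nabla\tau$ has no zeros, $d\tau$ has no zeros and annihilates $\mathcal H$. As $\mathcal H$ is $J$-invariant, this gives statement 1.

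Let $U$ be $k$ or $t$, and let $X$ be a section of $\mathcal H$. Then $X(U\tau)=[X,U]\tau=0$. So the values of $d\tau$ and $d^c\tau$ on $k$ and $t$ are constant along $\mathcal H$. Together with the bracket conditions, this gives $dd^c\tau(U,X)=0$.

The form $\eta=f(\tau)k^\flat$ annihilates $\mathcal H$, so $\eta=a\,d^c\tau+b\,d\tau$ for some functions $a,b$. By admissibility, $\eta(k)$ and $\eta(t)$ are constant along $\mathcal H$. Hence so are $a$ and $b$.

Restricting $\omega=d\eta$ to $\mathcal H$ gives $a\,dd^c\tau|_{\mathcal H}=\omega|_{\mathcal H}\ne0$. This proves statement 2 and shows that $a$ has no zeros.

It also shows that $\mathcal H+[\mathcal H,\mathcal H]=\ker d\tau$. Therefore $da\wedge d\tau=db\wedge d\tau=0$, which gives statement 3. (This last step is the argument of [AM1, §4.4].) ∎

If the Kähler region is all of $S$ and $H^1(S;\mathbb R)=0$, write $a\,d\tau=d\rho$. Then $\rho$ has no critical points and $\omega=dd^c\rho$. This proves Theorem 3. ∎

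## 6. Proof of Theorem 2

We count jets. Work in a coordinate chart of dimension $d$. Suppose that the $r$-jet of every metric in some class is a fixed rational function of the $(r+2)$-jets of $j$ real functions, where $j<d(d+1)/2$.

These $r$-jets lie in a semialgebraic set of dimension at most $j\binom{r+2+d}{d}$. The space of all $r$-jets of metrics at a point has dimension $\frac{d(d+1)}2\binom{r+d}d$. For large $r$ the codimension therefore exceeds $d$.

A semialgebraic set is a finite union of submanifolds. By Thom's jet transversality theorem, applied in countably many charts, the $r$-jets of a residual set of metrics avoid this set at every point. It remains to find such a parametrization in each case.

**(a)** By Lemma 6, on the Kähler region the splitting $\mathcal V\oplus\mathcal H$ is determined by $J$ and the $2$-jet of $\tau$. Thus $g$ is locally determined by:

* a holomorphic chart (four real functions);
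* the function $\tau$;
* the three coefficients of $g|_{\mathcal V}$ in the basis $d\tau,d^c\tau$;
* the ratio of $g|_{\mathcal H}$ to the restriction of the Euclidean metric of the holomorphic chart.

The coefficients of $g$ are rational in the $2$-jets of these nine functions, and $9<10$.

**(b)** For a Kähler pair in dimension $2n$, the metric vanishes on $\mathcal H^{1,0}\times T^{1,0}$. Moreover, $\mathcal H^{1,0}$ is the kernel in $T^{1,0}$ of $\theta=(k^\flat)^{1,0}$. Hence
$$g=g^{1,1}+\operatorname{Re}(\lambda\,\theta\otimes\theta),$$
where $g^{1,1}$ is Hermitian and $\lambda$ is a complex function. Locally $k^\flat=d^c\rho+d\varphi$, where $\rho$ is a Kähler potential and $\varphi$ is a real function.

So $g$ is rational in the $2$-jets of:

* a holomorphic chart ($2n$ real functions);
* the functions $\rho$ and $\varphi$;
* the coefficients of $g^{1,1}$ ($n^2$ real functions);
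* the real and imaginary parts of $\lambda$.

The total is $n^2+2n+4$, which is less than $n(2n+1)$ for $n\ge3$. ∎
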